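\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\CA}{\textup{\texttt{CA-DL}}}
\newcommand{\rmin}{\underline{\rho}}
\newcommand{\lmax}{\bar{\lambda}}

\title{A Short Proof of the Regret Bound for\\
Dynamic Matching with Post-allocation Service}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In refugee resettlement, each placement uses part of a location's annual quota
and also joins a queue for local services. Bansak, Lee, Manshadi, Niazadeh and
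Paulson model this as an online matching problem. Their main theorem says that a
congestion-aware dual-learning algorithm has regret $O(\sqrt T+\gamma/\epsilon)$,
where $T$ is the horizon, $\gamma$ is the congestion penalty and $\epsilon$ is
the service slack. We give a short, elementary proof of this theorem for the same
algorithm and benchmark. The proof consists of weak duality and two telescoping
sums. It needs no mirror-descent theory, minimax theorem or optional stopping,
and no separate analysis of the queues after a quota is filled. The same argument
yields their bound for vanishing slack.
\end{abstract}

\section{Introduction}

Where a refugee family is first placed affects its chances of finding work
\citep{B18}. An agency that places families one at a time has to watch each
location's annual quota. It also has to avoid sending a location more families in
a short period than the local staff can serve. \citet{BLMNP} built a model with
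both concerns and designed a simple pricing algorithm for it. This paper gives a
shorter explanation of why that algorithm works. We begin with the guarantee and
its existing proof, and then describe what we change and what we borrow.

\subsection{Background on the Regret Bound}

The algorithm, called \CA{}, charges three prices at each location. Two are
updated multiplicatively and track the quota. The third is proportional to the
current queue. Theorem~1 of \citet{BLMNP} bounds its regret by
$O(\sqrt T+\gamma/\epsilon)$. Their proof follows the algorithm up to the random
time at which the first quota is filled, and has four technical components:
\begin{enumerate}
\item[(i)] a comparison with a fluid control problem, justified by a minimax
theorem and a concentration bound;
\item[(ii)] optional stopping, to sum conditional expectations up to that time;
\item[(iii)] the regret theorem for online mirror descent, applied to each
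multiplicative price;
\item[(iv)] a second-moment bound on the queues at that time, followed by a
second drift analysis for the remaining periods.
\end{enumerate}
The algorithm is much simpler than this analysis, which suggests a question:
\begin{center}
\fbox{\emph{Can the regret bound be read directly off the three update rules?}}
\end{center}

\subsection{Our Contributions}

We show that it can. Our proof is self-contained and uses none of (i)--(iv). It
rests on three observations.

\medskip\noindent
\textbf{Weak Duality Suffices (Section~\ref{sec:dual}):}
One price vector in the unit cube bounds the reward of every matching, feasible
or not. Applied to the offline optimum, this bounds the benchmark. Applied to the
algorithm itself, it bounds the queues. This replaces (i).

\medskip\noindent
\textbf{The Horizon Need Not Be Split (Section~\ref{sec:proof}, Step 1):}
After a quota is filled, the algorithm stops maximizing its price-adjusted
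reward. However, each later period accounts for at most one unit of error,
through either a rejection or an over-allocation. We keep this error and sum over
all $T$ periods. This removes (ii) and (iv).

\medskip\noindent
\textbf{Overflow Pays for the Error (Section~\ref{sec:proof}, Step 2):}
The multiplicative prices are capped. If a quota is filled very early, a large
amount must have been cut off at the cap. That amount appears with a favorable
sign when the price updates are summed, and it pays for the error above. This
replaces (iii).

\medskip
The resulting bound has explicit constants, and it does not need the assumption
that every quota strictly exceeds the expected demand from pre-assigned cases. A
few more lines give the near-critical bound, Corollary~1 of \citet{BLMNP}. We do
not revisit their congestion-oblivious algorithm or their lower bounds.

\subsection{Related Literature}

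The closest work is \citet{BLMNP}, and we know of no other proof of their
theorem. The model, the algorithm and the regret bounds are theirs. So is the
plan of controlling reward and backlog through one inequality.

In online resource allocation, it is standard to write the reward as a dual value
plus a complementary-slackness term, and to charge the periods lost after
depletion to the multiplier of the depleted resource; see \citet{AD15} and
\citet{BLM23}. \citet{EFLM26} apply this approach to refugee placement with
fairness constraints and no queues. Our Lemma~\ref{lem:cap} is a direct form of
the mirror-descent estimate used in that literature. Its proof sums the weights,
as in the usual analysis of multiplicative updates \citep{AHK12}. Exponential
potentials have also been used to control long-run constraints \citep{SV24,YLL26}.

In queueing control, the quadratic drift bound of Lemma~\ref{lem:queue} is
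classical \citep{TE92,N10}. Treating a suboptimal decision as an additive error
follows the $C$-additive approximations of \citet{N10}. Bounding queues by first
bounding the reward with a Lagrange multiplier follows \citet{N14}. Our
contribution is to combine these devices so that the stopped process never has to
be analyzed.

\section{Model and Preliminaries}

We recall the model of \citet{BLMNP}.

\medskip\noindent
\textbf{Notation:}
Let $[m]=\{1,\dots,m\}$ and $x_+=\max\{x,0\}$. The $i$th unit vector is $e_i$,
and $\Delta_m=\{z\in\mathbb R^m_+:\sum_i z_i\le1\}$. Logarithms are natural.

\medskip\noindent
\textbf{Problem Setup:}
There are $m$ locations, called affiliates, and one case arrives in each period
$t\in[T]$. The types $(w_t,i_t^\dagger)$ are i.i.d.\ with an unknown
distribution. Here $w_t\in[0,1]^m$ lists the rewards and
$i_t^\dagger\in\{0\}\cup[m]$. If $i_t^\dagger=0$, the case is \emph{free} and its
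set of decisions is $\mathcal Z_t=\Delta_m$. If $i_t^\dagger=i\in[m]$, the case
is \emph{tied} to $i$ and $\mathcal Z_t=\{e_i\}$. A \emph{profile} is any
sequence $z=(z_t)_{t\in[T]}$ with $z_t\in\mathcal Z_t$. An online algorithm
chooses $z_t$ from the past and the current type.

\medskip\noindent
\textbf{Resource Limitations:}
Affiliate $i$ has a positive integer capacity $c_i=\rho_iT$, where
$\sum_i\rho_i\le1$. Put $\rmin=\min_i\rho_i$, so that $m\le1/\rmin$. The
probabilities $p_i=\mathbb P[i_t^\dagger=i]$ satisfy $\rho_i-p_i\ge d$ for some
$d\ge0$. The original model assumes $d>0$; we need this only in
Corollary~\ref{cor:near}.

Each affiliate also has a server. Its availability $s_{t,i}\in\{0,1\}$ is
independent of the past and of the current case, and has mean
$r_i\ge\rho_i+\epsilon$. The number $\epsilon\in[0,1)$ is the \emph{service
slack}. The backlog starts at $b_0=0$ and obeys
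\begin{equation}\label{eq:backlog}
b_{t,i}=(b_{t-1,i}+z_{t,i}-s_{t,i})_+ .
\end{equation}
The regime is \emph{stable} if $\epsilon=\Omega(1)$ and \emph{near-critical} if
$\epsilon=O(1/\sqrt T)$.

\medskip\noindent
\textbf{Objective:}
The reward, over-allocation and average backlog of a profile are
\[
W(z)=\sum_{t=1}^T w_t\cdot z_t,\qquad
V(z)=\sum_{i=1}^m\Big(\sum_{t=1}^T z_{t,i}-c_i\Big)_+,\qquad
B(z)=\frac1T\sum_{t=1}^T\|b_t\|_1 .
\]
For penalties $\alpha,\gamma\ge0$, its objective value is
$W(z)-\alpha V(z)-\gamma B(z)$.

\medskip\noindent
\textbf{Performance Metric:}
Let $N_i$ be the total number of cases tied to $i$.

\begin{definition}[Offline Benchmark and Regret]\label{def:opt}
On each sample path, $\OPT(\alpha,\gamma)$ is the largest objective value among
profiles $\hat z$ with
$\sum_{t:\,i_t^\dagger=0}\hat z_{t,i}\le(c_i-N_i)_+$ for every $i$. The regret of
an algorithm with objective value $\ALG$ is the supremum over instances of
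$\E[\OPT(\alpha,\gamma)-\ALG]$.
\end{definition}

As in \citet{BLMNP}, asymptotic bounds treat $\alpha$, $\rmin$ and $d$ as
constants, while $\gamma$ and $\epsilon$ may vary with $T$.

\section{Regret Analysis for the Congestion-Aware Setting}

Section~\ref{sec:dual} records the facts about duality that we need.
Section~\ref{sec:alg} states the algorithm and its guarantees, and the last two
subsections prove them.

\subsection{Motivation: Weak Duality}\label{sec:dual}

For a price vector $q\in\mathbb R^m_+$, define
\[
g_t(q)=\max_{y\in\mathcal Z_t}(w_t-q)\cdot y+\rho\cdot q,
\qquad D(q)=\E[g_t(q)].
\]
The function $D$ is continuous. Let $q^*$ minimize it over $[0,1]^m$, and put
$D^*=D(q^*)$. We will compare both the benchmark and the algorithm with $TD^*$.

\begin{lemma}[Weak Duality]\label{lem:dual}\leavevmode
\begin{enumerate}
\item[(a)] Every profile $\hat z$, even one chosen in hindsight, satisfies
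$\E[W(\hat z)-V(\hat z)]\le TD^*$.
\item[(b)] $\E[\OPT(\alpha,\gamma)]\le TD^*+\sqrt{mT}$.
\item[(c)] For every $q\in\mathbb R^m_+$, we have
$D(q)\ge D^*+d\sum_i(q_i-1)_+\ge D^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the definition of $g_t$, we have
$w_t\cdot\hat z_t\le g_t(q^*)+q^*\cdot(\hat z_t-\rho)$. Since $q^*\in[0,1]^m$,
summing over $t$ gives $W(\hat z)\le\sum_tg_t(q^*)+V(\hat z)$. Take expectations.

(b) An offline optimum $\hat z$ sends at most $\max\{c_i,N_i\}$ cases to $i$, and
$c_i\ge p_iT$. Hence $V(\hat z)\le\sum_i|N_i-p_iT|$. As $N_i$ has mean $p_iT$ and
variance at most $p_iT$, we get
$\E[V(\hat z)]\le\sum_i\sqrt{p_iT}\le\sqrt{mT}$. Now use (a) and
$\OPT(\alpha,\gamma)\le W(\hat z)$.

(c) Let $\bar q_i=\min\{q_i,1\}$. For a free case, the maximum in $g_t(q)$ is
$\max_i(w_{t,i}-q_i)_+$, which does not change when $\bar q$ replaces $q$. For a
case tied to $i$, it is $w_{t,i}-q_i$. Therefore
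$D(q)=D(\bar q)+\sum_i(\rho_i-p_i)(q_i-1)_+$, and $D(\bar q)\ge D^*$.
\end{proof}

\subsection{Algorithm and Analysis}\label{sec:alg}

Algorithm~\ref{alg} is \CA{} of \citet{BLMNP}. An affiliate is \emph{full} once
it has received $c_i$ cases. The larger of the two price caps is
\[
\lmax=\frac{1+2\alpha}{\rmin}\ \ge\ \max\{1,\alpha,m\}.
\]

\begin{algorithm}[ht]
\caption{\CA{} with step sizes $\eta,\zeta>0$}\label{alg}
\begin{algorithmic}[1]
\STATE Set $\theta_{1,i}=\lambda_{1,i}=1/e$ for all $i$.
\FOR{$t=1,\dots,T$}
\STATE Form the prices $q_t=\theta_t+\lambda_t+\zeta b_{t-1}$.
\STATE If case $t$ is free and some affiliate is full, set $z_t=0$.
\STATE Otherwise, let $z_t$ be any integral maximizer of $(w_t-q_t)\cdot y$ over
$y\in\mathcal Z_t$.
\STATE Update the backlog by \eqref{eq:backlog}, and for all $i$ set
\[
\theta_{t+1,i}=\min\{\theta_{t,i}e^{\eta(z_{t,i}-\rho_i)},\alpha\},\qquad
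\lambda_{t+1,i}=\min\{\lambda_{t,i}e^{\eta(z_{t,i}-\rho_i)},\lmax\}.
\]
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Regret of \CA{}; Theorem 1 of \citealp{BLMNP}]\label{thm:main}
If $\eta$ and $\zeta$ are $\Theta(1/\sqrt T)$, then for every $\epsilon>0$ the
regret of \CA{} is $O(\sqrt T+\gamma/\epsilon)$. In the stable regime this is
$O(\sqrt T+\gamma)$.
\end{theorem}

\begin{corollary}[Near-Critical Regime; Corollary 1 of \citealp{BLMNP}]\label{cor:near}
Let $d,\gamma>0$. If $\eta=\Theta(1/\sqrt T)$ and $\zeta=\Theta(\sqrt{\gamma/T})$,
then for every $\epsilon\ge0$ the regret of \CA{} is
$O(\sqrt T+\sqrt{\gamma T}+\gamma)$. For $1\le\gamma\le T$ this is
$O(\sqrt{\gamma T})$.\footnote{The original statement lists only the term
$\sqrt{\gamma T}$. Its proof assumes $\gamma=o(T)$ and absorbs the term
$\sqrt T$.}
\end{corollary}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

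Write $W,V,B$ for the values attained by \CA{}. For all $\eta\in(0,1]$,
$\zeta>0$ and $\epsilon\ge0$, we will prove the two bounds
\begin{equation}\label{eq:goal}
\E[W-\alpha V]\ge TD^*-K
\qquad\text{and}\qquad
\zeta\epsilon T\,\E[B]\le K,
\end{equation}
where
\[
K=\frac{\lmax(2+\log\lmax)}{\eta}+4\lmax\eta T+2m\zeta T .
\]
Together with Lemma~\ref{lem:dual}(b), they give, for $\epsilon>0$,
\begin{equation}\label{eq:explicit}
\E[\OPT(\alpha,\gamma)-\ALG]\ \le\ \sqrt{mT}+K+\frac{K}{\zeta T}\cdot\frac{\gamma}{\epsilon}.
\end{equation}
With the step sizes of the theorem, $\eta\le1$ for large $T$, $K=O(\sqrt T)$ and
$K/(\zeta T)=O(1)$. So it suffices to prove \eqref{eq:goal}.

Put $x_t=z_t-\rho$. Let $T_A$ be the first period at the end of which some
affiliate is full, with $T_A=T$ if there is none. Let $J=T-T_A$ be the number of
later periods.

\medskip\noindent
\textbf{Step 1: Writing the Reward in Terms of Prices.}
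If $t\le T_A$ or case $t$ is tied, then $z_t$ attains the maximum in $g_t(q_t)$,
so
\[
w_t\cdot z_t=g_t(q_t)+q_t\cdot x_t .
\]
For a free case after $T_A$, the left side is $0$ and the right side is
$\max_i(w_{t,i}-q_{t,i})_+\le1$. Thus each free case after $T_A$ causes an error
of at most one. No capacity is exceeded through period $T_A$, and afterwards only
tied cases are matched. Thus $V$ is at most the number of tied cases after $T_A$.
The free and tied cases after $T_A$ number $J$ in total, so on every sample
path\footnote{Integrality is inessential. With fractional capacities or
fractional maximizers, period $T_A$ can add at most one to $V$, and the proof
goes through with $K+1+\alpha$ in place of $K$.}
\begin{equation}\label{eq:reward}
V\le J
\qquad\text{and}\qquad
W-V\ \ge\ \sum_{t=1}^Tg_t(q_t)+\sum_{t=1}^Tq_t\cdot x_t-J .
\end{equation}

\medskip\noindent
\textbf{Step 2: Telescoping the Prices.}
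We bound $\sum_tq_t\cdot x_t$ from below, first for the capacity prices
$\theta_t+\lambda_t$ and then for the backlog price $\zeta b_{t-1}$.

\begin{lemma}[Capacity Prices]\label{lem:cap}
On every sample path,
\[
\sum_{t=1}^T(\theta_t+\lambda_t)\cdot x_t\ \ge\
(1+2\alpha)J-\frac{\lmax(2+\log\lmax)}{\eta}-4\lmax\eta T .
\]
\end{lemma}

\begin{proof}
Let $o_{t,i}=\lambda_{t,i}e^{\eta x_{t,i}}-\lambda_{t+1,i}\ge0$ be the
\emph{overflow} cut off by the cap. Both $\theta_{t,i}$ and $\lambda_{t,i}$ lie
in $[0,\lmax]$, and $e^u\le1+u+u^2$ for $|u|\le1$. Hence
\[
\theta_{t+1,i}+\lambda_{t+1,i}+o_{t,i}\ \le\
(\theta_{t,i}+\lambda_{t,i})(1+\eta x_{t,i})+2\lmax\eta^2x_{t,i}^2 .
\]
Sum over $t$ and $i$. We have $\sum_ix_{t,i}^2\le\|x_t\|_1\le2$, the final prices
are nonnegative, and the initial prices total $2m/e\le\lmax$. This gives
\begin{equation}\label{eq:sum}
\eta\sum_{t=1}^T(\theta_t+\lambda_t)\cdot x_t\ \ge\
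\sum_{t,i}o_{t,i}-\lmax-4\lmax\eta^2T .
\end{equation}
If $J=0$, this already implies the lemma. Otherwise, let $i$ be the affiliate
that becomes full in period $T_A$, so that
$\sum_{t\le T_A}x_{t,i}=c_i-\rho_iT_A=\rho_iJ$. Overflow occurs only when
$\lambda_{t+1,i}=\lmax$, so
\[
\lambda_{t,i}e^{\eta x_{t,i}}=\lambda_{t+1,i}\,(1+o_{t,i}/\lmax)
\le\lambda_{t+1,i}\,e^{o_{t,i}/\lmax}.
\]
Taking logarithms and summing over $t\le T_A$ gives
$-1+\eta\rho_iJ\le\log\lmax+\sum_to_{t,i}/\lmax$. Since
$\lmax\rho_i\ge1+2\alpha$, we obtain
$\sum_to_{t,i}\ge\eta(1+2\alpha)J-\lmax(1+\log\lmax)$. Substitute this into
\eqref{eq:sum}.
\end{proof}

\begin{lemma}[Backlog Price]\label{lem:queue}
We have $\E\big[\sum_{t=1}^Tb_{t-1}\cdot x_t\big]\ge\epsilon T\,\E[B]-2mT$.
\end{lemma}

\begin{proof}
Squaring \eqref{eq:backlog} gives
$b_{t,i}^2\le b_{t-1,i}^2+2b_{t-1,i}(z_{t,i}-s_{t,i})+1$. Summing over $t$ and
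$i$ gives $\sum_tb_{t-1}\cdot(z_t-s_t)\ge-mT/2$. Since $s_t$ is independent of
$b_{t-1}$, we also have
$\E[b_{t-1}\cdot(s_t-\rho)]\ge\epsilon\,\E\|b_{t-1}\|_1$ for each $t$. Add these
bounds, and use $\epsilon\le1$ and
\begin{equation}\label{eq:shift}
\sum_{t=1}^T\|b_{t-1}\|_1=TB-\|b_T\|_1\ge TB-T. \qedhere
\end{equation}
\end{proof}

\noindent
\textbf{Step 3: Combining the Bounds.}
The price $q_t$ is determined before case $t$ arrives, so
$\E[g_t(q_t)]=\E[D(q_t)]$. Take expectations in \eqref{eq:reward} and apply
Lemmas~\ref{lem:cap} and~\ref{lem:queue}. Together with Lemma~\ref{lem:dual}(a)
for the algorithm's own profile, this gives
\begin{equation}\label{eq:key}
TD^*\ \ge\ \E[W-V]\ \ge\
\sum_{t=1}^T\E[D(q_t)]+2\alpha\,\E[J]+\zeta\epsilon T\,\E[B]-K .
\end{equation}
By Lemma~\ref{lem:dual}(c), the sum on the right is at least $TD^*$. Comparing
the two ends of \eqref{eq:key} therefore gives $\zeta\epsilon T\,\E[B]\le K$.
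Since $0\le V\le J$, the second inequality in \eqref{eq:key} gives
\[
\E[W-\alpha V]\ \ge\ \E[W-V]-2\alpha\,\E[J]\ \ge\ TD^*-K .
\]
This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:near}}

Keep the term involving $d$ in Lemma~\ref{lem:dual}(c). Then \eqref{eq:key} gives
$d\,\E\big[\sum_{t,i}(q_{t,i}-1)_+\big]\le K$. Since
$q_{t,i}\ge\zeta b_{t-1,i}$, inequality \eqref{eq:shift} shows that this sum is
at least $\zeta T(B-1)-mT$. For $\eta=\Theta(1/\sqrt T)$ we have
$K=O(\sqrt T+\zeta T)$, and so
\[
\E[B]\ \le\ 1+\frac m\zeta+\frac{K}{d\zeta T}\ =\ O\Big(1+\frac1\zeta\Big).
\]
By Lemma~\ref{lem:dual}(b) and the first bound in \eqref{eq:goal}, the regret is
$O(\sqrt T+\zeta T+\gamma+\gamma/\zeta)$. Substituting
$\zeta=\Theta(\sqrt{\gamma/T})$ completes the proof. \qed

\begin{remark}[Further Consequences]
Lemma~\ref{lem:dual}(b) holds for every $\gamma$. Both regret bounds therefore
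hold against the larger benchmark $\OPT(\alpha,0)$, as they do in \citet{BLMNP}.
Inequality \eqref{eq:key} also gives $\E[T-T_A]\le K/(2\alpha)$ for every
$\alpha>0$. With the step sizes of Theorem~\ref{thm:main}, this is $O(\sqrt T)$.
\citet{BLMNP} prove that estimate separately, assuming $\alpha>1$ and a positive
lower bound on the fluid value.
\end{remark}

\begin{remark}[Feasibility of the Algorithm's Profile]
\CA{} never sends a free case to a full affiliate. Its profile can still violate
the constraint in Definition~\ref{def:opt}, because tied cases may arrive later.
For example, take $m=c_1=1$ and $T=2$, with a free case followed by a tied one,
both of reward $1$. Then $W-\alpha V=2-\alpha$, while $\OPT(\alpha,0)=1$. So for
$\alpha<1$ the benchmark does not dominate the algorithm path by path, although
the original backlog argument makes that comparison. Lemma~\ref{lem:dual}(a)
holds for all profiles, so our proof covers every $\alpha\ge0$.
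\end{remark}

\section{Conclusion and Future Directions}

Both regret bounds for \CA{} follow from the single inequality \eqref{eq:key}.
The capacity prices pay for the periods after the first quota is filled, the
backlog price pays for congestion, and weak duality limits the total. The
telescoping in Lemma~\ref{lem:cap} relies on a constant step size. It would be
interesting to find an equally short analysis of the congestion-oblivious
algorithm of \citet{BLMNP}, whose step size decreases over time.

\end{document}
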